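\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\Complex}{\ensuremath{{\mathbb{C}}}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{Observability of an array, one linear factor at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Tuna on arrays of identical LTI systems with relative
outputs is revisited. It asserts the equivalence of three properties:
observability of the array, connectivity of its matrix-weighted
interconnection graph, and connectivity of all its eigengraphs. A short
self-contained proof is given in full generality. The implications are
arranged so that two of them are immediate, and the third is obtained by
removing the linear factors of the characteristic polynomial one at a
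time. No reduced system, invariant subspace, or classical observability
test is used. The companion theorem on detectability is recovered by
stopping the same induction early.
\end{abstract}

\section{Introduction}

Whether a pair $[C,\,A]$ is observable can be decided from its
trajectories, from its observability matrix \cite{kalman63}, or from the
eigenvectors of $A$, the last being the Popov--Belevitch--Hautus (PBH)
test \cite{hautus69}. For $q$ copies of the system $\dot x=Ax$ of which
only differences are measured, the corresponding question is whether
\begin{equation}\label{eqn:cond}
C_{ij}(x_i(t)-x_j(t))\equiv 0\ \mbox{for all}\ (i,\,j)
\implies x_1(t)\equiv\cdots\equiv x_q(t)\,.
\end{equation}
This property governs the synchronization of certain coupled electrical
and mechanical oscillators \cite{tuna16}. The main result of
\cite{tuna16}, Theorem~1 there and here, characterizes it in two ways.
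One involves a single graph whose weights come from observability
matrices. The other involves one graph for each eigenvalue of $A$. Our
purpose is to simplify the proof. Let us first recall the existing
arguments.

The proof in \cite{tuna16} rests on three lemmas and on the standard
properties of unobservable subspaces. Its principal step shows that the
null space of a Laplacian is invariant under $I_q\otimes A$. It then
chooses a complement of the synchronized states in that null space,
takes an eigenvector of the induced map, and corrects it to an
eigenvector of $I_q\otimes A$. The dual problem, on controllability, is
treated in \cite{tuna17} by passing to a reduced system of order
$(q-1)n$ and appealing to the controllability matrix and the PBH test.
Transposing that reduction is the shortest earlier route known to us.
However, the two tests it cites are precisely the case $q=2$ of the
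theorem. Their usual proofs identify the null space of the observability
matrix with the set of initial states of zero output, show that this
space is invariant, and find an eigenvector in it.

The proof below needs neither the reduction nor these three steps. We
traverse the statements in the order opposite to that of \cite{tuna16},
from trajectories to eigenvectors to observability matrices and back to
trajectories. In this order the dynamics enter in only two ways: an
eigenvector generates an exponential solution, and a zero output has
zero derivatives. In particular, we never have to deduce from the
observability matrix that an output vanishes. What remains is one
algebraic implication, which a short induction settles for all $q$ at
once.

The ingredients are classical. Producing an eigenvector by splitting a
linear factor off an annihilating polynomial is an old device, which we
associate with Hautus's proof of the PBH test \cite{hautus69}; see also
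\cite{axler95}. The partial products we use are those in Putzer's formula
for the matrix exponential \cite{putzer66}. Lemma~\ref{lem:con} is the
standard description of the null space of a Laplacian
\cite{tuna16,hansen18}, and is proved here for completeness. The
definitions and both theorems are due to Tuna. We claim only the
arrangement of the proof, and the observation that the induction can be
run directly on the $q$ states.

\section{Preliminaries and notation}

This section fixes the setting of \cite{tuna16} and restates connectivity
in a form free of Laplacians. An {\em array} $[(C_{ij}),\,A]$ consists of
$q\geq 2$ systems
\begin{equation}\label{eqn:array}
\dot x_i=Ax_i\,,\qquad y_{ij}=C_{ij}(x_i-x_j)\,,\qquad i,\,j=1,\ldots,q\,,
\end{equation}
with $A\in\Complex^{n\times n}$,
$C_{ij}=C_{ji}\in\Complex^{m_{ij}\times n}$, and $C_{ii}=0$. Write
\[
W_{ij}=\left[\begin{array}{c}C_{ij}\\ C_{ij}A\\ \vdots\\
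C_{ij}A^{n-1}\end{array}\right].
\]
Let $\mu_1,\ldots,\mu_m$ be the distinct eigenvalues of $A$, and let the
columns of $V_\sigma\in\Complex^{n\times n_\sigma}$ form a basis of
${\rm null}\,(A-\mu_\sigma I)$. Nothing is assumed about the Jordan
structure of $A$.

\begin{definition}
We call the array {\em observable} when every solution of
\eqref{eqn:array} satisfies the implication \eqref{eqn:cond}.
\end{definition}

Given matrices $H_{ij}=H_{ji}$ with $d$ columns each and $H_{ii}=0$, let
$\Gamma(H_{ij})$ be the graph on $q$ vertices in which the pair $(i,\,j)$
carries the weight $G_{ij}=H_{ij}^*H_{ij}$. Its {\em Laplacian} $L$ is
the Hermitian $qd\times qd$ matrix with off-diagonal blocks $-G_{ij}$ and
diagonal blocks $\sum_jG_{ij}$. If $\zeta$ is the stack of
$z_1,\ldots,z_q\in\Complex^d$, then
\begin{equation}\label{eqn:form}
\zeta^*L\zeta=\sum_{i<j}\|H_{ij}(z_i-z_j)\|^2\,.
\end{equation}
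The graph $\Gamma(W_{ij})$, for which $d=n$, is the {\em interconnection
graph}. The graph $\Gamma(C_{ij}V_\sigma)$, for which $d=n_\sigma$, is
the {\em eigengraph} of $\mu_\sigma$.

\begin{definition}
We call $\Gamma(H_{ij})$ {\em connected} when the $(d+1)$st smallest
eigenvalue of $L$, counting multiplicity, is positive.
\end{definition}

\begin{lemma}\label{lem:con}
The graph $\Gamma(H_{ij})$ is connected if and only if, for all
$z_1,\ldots,z_q\in\Complex^d$,
\begin{equation}\label{eqn:con}
H_{ij}(z_i-z_j)=0\ \mbox{for all}\ (i,\,j)\implies z_1=\cdots=z_q\,.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eqn:form}, $L$ is positive semidefinite and ${\rm null}\,L$ is
the solution space of the equations on the left of \eqref{eqn:con}.
Connectivity therefore says that this space has dimension at most $d$.
The tuples with $z_1=\cdots=z_q$ already form a $d$-dimensional subspace
of it, so connectivity says that there are no other solutions.
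\end{proof}

\section{Observability and connectivity}

We now prove the theorem, reading connectivity as \eqref{eqn:con}
throughout. A corollary, an example, and the result on detectability
follow.

\begin{theorem}[Tuna \cite{tuna16}]\label{thm:obs}
For any array $[(C_{ij}),\,A]$, each of these statements implies the
other two.
\begin{enumerate}
\item The array is observable.
\item Its interconnection graph $\Gamma(W_{ij})$ is connected.
\item Its eigengraph $\Gamma(C_{ij}V_\sigma)$ is connected for every
$\sigma=1,\ldots,m$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\em 1$\implies$3.} Let $C_{ij}V_\sigma(z_i-z_j)=0$ for all $(i,\,j)$.
Then $x_i(t)=e^{\mu_\sigma t}V_\sigma z_i$ solves \eqref{eqn:array} with
all outputs zero. Observability gives $V_\sigma z_i=V_\sigma z_j$, and so
$z_i=z_j$, the columns of $V_\sigma$ being independent.

\smallskip
{\em 3$\implies$2.} Let $W_{ij}(\rho_i-\rho_j)=0$ for all $(i,\,j)$.
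Factor $\det(sI-A)=(s-s_1)\cdots(s-s_n)$ and put $P_0=I$,
$P_k=(A-s_kI)P_{k-1}$. We show that
\begin{equation}\label{eqn:key}
P_k\rho_1=\cdots=P_k\rho_q
\end{equation}
for $k=n,\,n-1,\ldots,0$; the case $k=0$ is our goal. For $k=n$ it holds
because $P_n=0$ by the Cayley--Hamilton theorem. Assume it for some
$k\geq 1$, and let $\mu_\sigma=s_k$. Then $A-\mu_\sigma I$ annihilates
each $P_{k-1}(\rho_i-\rho_1)$, so we may write
$P_{k-1}(\rho_i-\rho_1)=V_\sigma z_i$ with $z_1=0$. Since $P_{k-1}$ is a
linear combination of $I,\,A,\ldots,A^{n-1}$,
\[
C_{ij}V_\sigma(z_i-z_j)=C_{ij}P_{k-1}(\rho_i-\rho_j)=0
\quad\mbox{for all}\ (i,\,j)\,.
\]
The eigengraph of $\mu_\sigma$ is connected, hence $z_i=z_1=0$ for all
$i$. This is \eqref{eqn:key} for $k-1$.

\smallskip
{\em 2$\implies$1.} Let all $y_{ij}(t)\equiv 0$. Differentiating $k$
times gives $C_{ij}A^k(x_i(t)-x_j(t))=0$. Thus
$W_{ij}(x_i(t)-x_j(t))=0$ for all $(i,\,j)$ and all $t$, and connectivity
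yields $x_1(t)=\cdots=x_q(t)$.
\end{proof}

The Cayley--Hamilton theorem serves only to provide $n$ eigenvalues with
$P_n=0$, a fact that involves neither the outputs nor the graphs. The two
classical tests, which were not used, come out as a special case.

\begin{corollary}[\cite{kalman63,hautus69}]
A pair $[C,\,A]$ is observable if and only if its observability matrix
has rank $n$, and if and only if no eigenvector of $A$ lies in
${\rm null}\,C$.
\end{corollary}

\begin{proof}
Take $q=2$ and $C_{12}=C$ in Theorem~\ref{thm:obs}. For two vertices,
\eqref{eqn:con} says that $H_{12}$ has full column rank.
\end{proof}

{\em An example.} If \eqref{eqn:key} fails for $k=0$, the induction
exhibits a disconnected eigengraph: it suffices to look at the largest
$k$ for which \eqref{eqn:key} fails. We illustrate this on the array in
\cite[Section~4]{tuna16}. Let $q=3$, let $e_1,\ldots,e_4$ be the standard
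basis of $\Complex^4$, and take
\begin{gather*}
A=e_1e_2^T+e_3e_4^T\,,\qquad V_1=[e_1\ \ e_3]\,,\\
C_{12}=[e_3\ \ e_4]^T,\quad C_{23}=[e_1\ \ e_2\ \ e_4]^T,\quad
C_{31}=[e_2+e_3\ \ \ e_4]^T.
\end{gather*}
Here $P_k=A^k$ and $A^2=0$. The triple
$(\rho_1,\,\rho_2,\,\rho_3)=(e_2,\,0,\,e_3)$ satisfies
$W_{ij}(\rho_i-\rho_j)=0$ for all $(i,\,j)$. Its image under $P_2$ is
zero, while its image under $P_1$ is $(e_1,\,0,\,0)$. We obtain $z_1=0$
and $z_2=z_3=[-1\ \ 0]^T$, which violate \eqref{eqn:con} for the
eigengraph. Notice that $z_2=z_3$ although $\rho_2\neq\rho_3$. The
induction thus preserves the existence of a disagreement but not its
location, in keeping with the failure of the pairwise version of the
theorem reported in \cite{tuna16}.

\medskip
The step from $k$ to $k-1$ consults only the eigengraph of $s_k$. This
makes the same argument applicable to a weaker property.

\begin{definition}
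We call the array {\em detectable} when every solution of
\eqref{eqn:array} whose outputs all vanish identically satisfies
$x_i(t)-x_j(t)\to 0$ as $t\to\infty$, for all $(i,\,j)$.
\end{definition}

\begin{theorem}[Tuna \cite{tuna16}]
Detectability of $[(C_{ij}),\,A]$ is equivalent to the connectivity of
$\Gamma(C_{ij}V_\sigma)$ for each $\sigma$ with
${\rm Re}\,\mu_\sigma\geq 0$.
\end{theorem}

\begin{proof}
{\em Det.$\implies$Con.} Let ${\rm Re}\,\mu_\sigma\geq 0$ and
$C_{ij}V_\sigma(z_i-z_j)=0$ for all $(i,\,j)$. The solution
$x_i(t)=e^{\mu_\sigma t}V_\sigma z_i$ has zero outputs, so
$e^{\mu_\sigma t}V_\sigma(z_i-z_j)\to 0$. As $|e^{\mu_\sigma t}|\geq 1$
for $t\geq 0$, this forces $z_i=z_j$.

\smallskip
{\em Con.$\implies$Det.} Number the roots so that ${\rm Re}\,s_k<0$
exactly when $k\leq r$. If all outputs vanish, differentiation shows as
before that the vectors $\rho_i=x_i(t)$ satisfy $W_{ij}(\rho_i-\rho_j)=0$
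for each $t$. The induction for \eqref{eqn:key} is valid from $k=n$ down
to $k=r$. Hence each difference $\delta=x_i-x_j$ obeys
\[
\Big(\frac{d}{dt}-s_r\Big)\cdots\Big(\frac{d}{dt}-s_1\Big)\delta
=P_r\delta=0\,.
\]
If $r=0$ this reads $\delta=0$. Otherwise every entry of $\delta$ is a
linear combination of functions $t^ae^{s_kt}$ with $k\leq r$, and so
tends to zero.
\end{proof}

\section{Conclusion}

We gave a proof of Tuna's characterization of array observability that
consists of one substitution, one induction, and one differentiation.
The induction removes a factor of the characteristic polynomial at each
step, and connectivity of the corresponding eigengraph is what permits
the removal. Repeated eigenvalues and Jordan blocks require no separate
treatment, and the argument for $q$ systems is the same as that for two.
Removing only the factors with roots in the closed right half-plane gave
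the criterion for detectability. The separate results of \cite{tuna16} on
pairwise observability and effective conductance were not considered.

\end{document}
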